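\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mz}{Marcinkiewicz--Zygmund}

\begin{document}

\begin{abstract}
Gr\"ochenig and Ortega-Cerd\`a proved that suitable finite sections of a
sampling set for Fock space form a Marcinkiewicz--Zygmund family for the
polynomials, and that weak limits of such families are sampling sets. We
give a short proof of both statements. Its main step is to apply the upper
sampling inequality to $z^mp$ in place of $p$. This controls the tails of
all sampling sums, with no need for separation, subharmonicity, or
off-diagonal kernel estimates. Division by $z^m$ proves the dual theorem on
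interpolation and removes a logarithmic term from it.
\end{abstract}

\title[Marcinkiewicz--Zygmund Inequalities in Fock Space]{A Short Proof of
the Marcinkiewicz--Zygmund Inequalities for Polynomials in Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the passage between sampling inequalities for entire
functions and their finite-dimensional counterparts for polynomials. Let
$\cF^2$ be the Fock space, the Hilbert space of entire functions with
\[
 \|f\|^2=\int_{\bC}|f(x+iy)|^2e^{-\pi(x^2+y^2)}\,dx\,dy<\infty ,
\]
and let $\cP_n$ be its subspace of polynomials of degree at most $n$. We
write $k(z,w)=e^{\pi z\bar w}$ and $k_n(z,w)$ for the reproducing kernels of
$\cF^2$ and $\cP_n$, and $D_\rho=\{z\in\bC:|z|\le\rho\}$.

A set $\Lambda\subseteq\bC$ is \emph{sampling} for $\cF^2$, with bounds
$A,B>0$, if
\begin{equation}\label{eq:samp}
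 A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2e^{-\pi|\lambda|^2}
 \le B\|f\|^2\qquad\text{for all }f\in\cF^2 .
\end{equation}
Finite sets $\Lambda_n\subseteq\bC$ form a \emph{\mz\ family}, with bounds
$A,B>0$, if for all sufficiently large $n$
\begin{equation}\label{eq:mz}
 A\|p\|^2\le\sum_{\lambda\in\Lambda_n}
 \frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}
 \le B\|p\|^2\qquad\text{for all }p\in\cP_n .
\end{equation}

The two notions are linked by the main theorem of Gr\"ochenig and
Ortega-Cerd\`a \cite[Theorem~1.1]{GO22}. We state it with the explicit
constants that our proof provides. Weak limits are defined in
Section~\ref{sec:conv}.

\begin{tm}\label{tm:main}
(i) Let $\Lambda$ be sampling for $\cF^2$ with bounds $A,B$, let
$\tau>\sqrt{2\log(B/A)}$, and define $\rho_n$ by $\pi\rho_n^2=n+\tau\sqrt n$.
Then $\Lambda_n=\Lambda\cap D_{\rho_n}$ is a \mz\ family.

(ii) Let $(\Lambda_n)$ be a \mz\ family with bounds $A,B$. Then each weak
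limit of $(\Lambda_n)$, or of a subsequence, is sampling for $\cF^2$ with
bounds $A/B$ and $B$.
\end{tm}

The same method yields the companion result for interpolation, whose
terminology is recalled in Section~\ref{sec:int}.

\begin{tm}\label{tm:dual}
(i) Let $\Lambda$ be interpolating for $\cF^2$ with bounds $A,B$, let
$\tau>\sqrt{2\log(B/A)}$, and for $n>\tau^2$ define $\rho_n$ by
$\pi\rho_n^2=n-\tau\sqrt n$. Then $\Lambda_n=\Lambda\cap D_{\rho_n}$ is a
uniform interpolating family.

(ii) Each weak limit of a uniform interpolating family, or of a
subsequence, is interpolating for $\cF^2$.
\end{tm}

In \cite[Theorem~1.2]{GO22} the radius is given by
$\pi\rho_n^2=n-\sqrt n(\sqrt{2\log n}+\tau)$. That version follows from
Theorem~\ref{tm:dual}, since uniform interpolation passes to subsets.

The closest earlier work is \cite{GO22} itself, and we know of no other proof
of Theorem~\ref{tm:main}. It builds on the same authors' treatment of
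Bergman space \cite{GO21}, and it estimates sampling sums through the
geometry of the points. For (i), the sampling set is split into separated
sets. Subharmonicity then bounds the tail of the sum by an integral, which
is estimated with the incomplete Gamma function. For (ii), an off-diagonal
estimate for $k_n$ gives uniform local counts of $\Lambda_n$, and a second
counting argument handles the distant points. The sum is then split into
three regions, the last of which requires a comparison of kernels of
different degrees. Related questions have been studied for truncated Gabor
frames \cite{DV} and for the zeros of the Gaussian entire function
\cite{BMS}.

Our basic tool replaces all these steps. For $|\lambda|>R$ we have
\[
 |p(\lambda)|^2\le R^{-2m}|\lambda^mp(\lambda)|^2 ,
\]
and $z^mp$ is again a polynomial, whose norm is easy to compute. Hence
\emph{the upper sampling inequality controls its own tail}. The choice
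$m=\lfloor\tau\sqrt n\rfloor$ gives the lower bound in (i), and the choice
$m=1$ lets us pass to the limit in (ii).

Several ingredients come from elsewhere. From \cite{GO21,GO22} we keep the
plan for (i): subtract the tail from the full sum, and compare $k_n$ with
$k$ on the diagonal. That comparison (Lemma~\ref{lem:kernel}) is well known,
and our proof condenses a computation from the appendix of \cite{GO22}.
Bounding a tail by a higher moment is Markov's inequality. Its use in
passing to a limit is standard in the method of moments
\cite[Section~25]{Bil}, and Lemma~\ref{lem:tail} is akin to the restricted
range inequalities of weighted approximation \cite{Lub}. Sampling sums are
treated as measures in \cite{OC98,GO21}, and weak$^*$ limits of such measures
are a familiar tool; see, e.g., \cite{Lue}. Our contribution is the
observation that Markov's inequality can be applied directly to the sampling
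sums. The proofs below use no result from sampling theory.

\medskip
\textbf{Outlook.} Since the geometry of the points plays no role, the proof
of Theorem~\ref{tm:main} also works in several variables
(Remark~\ref{rem:d}). It would be interesting to see how far it extends to
other radial weights, for which the monomials are still orthogonal.

\medskip
Sections~\ref{sec:fock} and~\ref{sec:kernel} contain one lemma each.
The two parts of Theorem~\ref{tm:main} are proved in
Sections~\ref{sec:samp} and~\ref{sec:conv}, and Theorem~\ref{tm:dual} in
Section~\ref{sec:int}.

\section{Fock space}\label{sec:fock}

The monomials form an orthogonal basis of $\cF^2$, with
$\|z^j\|^2=j!/\pi^j$. Therefore
\[
 k_n(z,w)=\sum_{j=0}^n\frac{(\pi z\bar w)^j}{j!},
\]
so that $k_n(z,z)\le e^{\pi|z|^2}$ and $k_n\to k$ locally uniformly.
Moreover, every entire function $h=\sum_ja_jz^j$ satisfies
\begin{equation}\label{eq:shift}
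 \pi^m\|z^mh\|^2=\sum_{j\ge0}(j+1)(j+2)\cdots(j+m)\,\|a_jz^j\|^2 .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\nu$ be a positive measure on $\bC$ such that
$\int|q|^2\,d\nu\le B\|q\|^2$ for all $q\in\cP_{N+m}$. Then for all
$p\in\cP_N$ and $R>0$,
\[
 \int_{|z|>R}|p|^2\,d\nu\le B\,\|p\|^2\prod_{i=1}^m\frac{N+i}{\pi R^2}.
\]
\end{lemma}

\begin{proof}
The left side is at most
$R^{-2m}\int|z^mp|^2\,d\nu\le BR^{-2m}\|z^mp\|^2$. By \eqref{eq:shift},
$\pi^m\|z^mp\|^2\le(N+1)\cdots(N+m)\|p\|^2$.
\end{proof}

\section{The kernel on the diagonal}\label{sec:kernel}

The next lemma is the only estimate from below that we need for $k_n$. In
Theorem~\ref{tm:main} it enters only the upper bound of part (i). Put
$c(\tau)=e^{-1}\int_\tau^\infty e^{-u^2/2}\,du>0$.

\begin{lemma}\label{lem:kernel}
If $n\ge1$, $\tau\ge0$ and $\pi|z|^2\le n+\tau\sqrt n$, then
\[
 k_n(z,z)\ge c(\tau)\,e^{\pi|z|^2}.
\]
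\end{lemma}

\begin{proof}
The function $e^{-t}\sum_{j\le n}t^j/j!$ has derivative $-t^ne^{-t}/n!$ and
vanishes at infinity. Taking $t=\pi|z|^2$ and substituting $s=n+u\sqrt n$,
we get
\[
 \frac{k_n(z,z)}{e^{\pi|z|^2}}=\int_t^\infty\frac{s^ne^{-s}}{n!}\,ds
 \ge\frac{n^{n+1/2}e^{-n}}{n!}
 \int_\tau^\infty\Big(1+\frac u{\sqrt n}\Big)^ne^{-u\sqrt n}\,du .
\]
The last integrand is at least $e^{-u^2/2}$, because $\log(1+x)\ge x-x^2/2$
for $x\ge0$. The factor in front is at least $e^{-1}$, because the trapezoid
rule for the concave logarithm gives
$\log n!-\frac12\log n\le\int_1^n\log x\,dx=n\log n-n+1$.
\end{proof}

\section{Sampling sets yield \mz\ families}\label{sec:samp}

\begin{proof}[Proof of Theorem~\ref{tm:main}(i)]
Taking $f=1$ in \eqref{eq:samp} shows that each $\Lambda_n$ is finite. Let
$p\in\cP_n$.

\emph{Lower bound.} We apply Lemma~\ref{lem:tail} to
$\nu=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}\delta_\lambda$ with $N=n$,
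$R=\rho_n$ and $m=\lfloor\tau\sqrt n\rfloor$. Since $\pi\rho_n^2\ge n+m$ and
$1-x\le e^{-x}$,
\[
 \varepsilon_n:=\prod_{i=1}^m\frac{n+i}{\pi\rho_n^2}
 \le\prod_{i=1}^m\Big(1-\frac{m-i}{\pi\rho_n^2}\Big)
 \le\exp\Big(-\frac{m(m-1)}{2(n+\tau\sqrt n)}\Big).
\]
The right side tends to $e^{-\tau^2/2}$ as $n\to\infty$. Using
$k_n(\lambda,\lambda)\le e^{\pi|\lambda|^2}$ and \eqref{eq:samp}, we obtain
\[
 \sum_{\lambda\in\Lambda_n}\frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}
 \ge\int_{\bC}|p|^2\,d\nu-\int_{|z|>\rho_n}|p|^2\,d\nu
 \ge(A-B\varepsilon_n)\|p\|^2 .
\]
By the choice of $\tau$, $A-Be^{-\tau^2/2}>0$. Any smaller positive number is
therefore a lower bound in \eqref{eq:mz} for all large $n$.

\emph{Upper bound.} Lemma~\ref{lem:kernel} and \eqref{eq:samp} give
\[
 \sum_{\lambda\in\Lambda_n}\frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}
 \le\frac1{c(\tau)}\sum_{\lambda\in\Lambda}
 |p(\lambda)|^2e^{-\pi|\lambda|^2}\le\frac B{c(\tau)}\|p\|^2 .\qedhere
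\]
\end{proof}

\section{\mz\ families yield sampling sets}\label{sec:conv}

As in \cite{GO22}, $\Lambda$ is a \emph{weak limit} of $(\Lambda_n)$ if, for
every closed disk $D$, the Hausdorff distance between
$(\Lambda_n\cap D)\cup\partial D$ and $(\Lambda\cap D)\cup\partial D$ tends
to zero. Looking at the center of $D$, we see two consequences.
\begin{itemize}
\item[(W1)] Every $\lambda\in\Lambda$ is a limit of points
$\lambda_n\in\Lambda_n$.
\item[(W2)] If a closed disk misses $\Lambda$, then the concentric disk of
half the radius misses $\Lambda_n$ for all large $n$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{tm:main}(ii)]
Let $n$ run through a subsequence along which $\Lambda_n$ converges weakly to
$\Lambda$ and \eqref{eq:mz} holds, and set
\[
 \nu_n=\sum_{\lambda\in\Lambda_n}\frac{\delta_\lambda}{k_n(\lambda,\lambda)} .
\]
Taking $p=1$ in \eqref{eq:mz} gives $\nu_n(\bC)\le B$. By weak$^*$
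compactness we may pass to a further subsequence and find a finite positive
measure $\nu$ such that $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for all
$\varphi\in C_c(\bC)$. In particular, $\nu(K)\ge\limsup\nu_n(K)$ for compact
$K$, and $\nu(U)\le\liminf\nu_n(U)$ for open $U$.

\emph{Step 1: the inequalities pass to $\nu$.} Fix $p\in\cP_N$. For $R>0$ let
$\chi_R(z)=\min\{1,(R+1-|z|)_+\}$, a continuous cutoff that equals $1$ on
$D_R$. For $n>N$, \eqref{eq:mz} and Lemma~\ref{lem:tail} with $m=1$ give
\[
 \Big(A-\frac{B(N+1)}{\pi R^2}\Big)\|p\|^2
 \le\int\chi_R|p|^2\,d\nu_n\le B\|p\|^2 .
\]
Let $n\to\infty$ and then $R\to\infty$. By monotone convergence,
\begin{equation}\label{eq:nu}
 A\|p\|^2\le\int|p|^2\,d\nu\le B\|p\|^2
 \qquad\text{for every polynomial }p .
\end{equation}

\emph{Step 2: the measure $\nu$ is carried by $\Lambda$, and}
\begin{equation}\label{eq:atoms}
 e^{-\pi|\lambda|^2}\le\nu(\{\lambda\})\le Be^{-\pi|\lambda|^2}
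 \qquad\text{for all }\lambda\in\Lambda .
\end{equation}
Take $\lambda_n\to\lambda$ as in (W1). For each closed disk $K$ centered at
$\lambda$ we have $\nu_n(K)\ge e^{-\pi|\lambda_n|^2}$ for large $n$, and hence
$\nu(K)\ge e^{-\pi|\lambda|^2}$. Shrinking $K$ gives the first inequality.
For the second, apply \eqref{eq:nu} to $p=k_N(\cdot,\lambda)$, which satisfies
$p(\lambda)=\|p\|^2=k_N(\lambda,\lambda)$. This gives
$\nu(\{\lambda\})\le B/k_N(\lambda,\lambda)$, and we let $N\to\infty$.

Since $\nu$ is finite, the first inequality shows that $\Lambda$ has only
finitely many points in each disk. So $\Lambda$ is closed, and by (W2) $\nu$
vanishes near every point outside $\Lambda$.

\emph{Step 3: conclusion.} By \eqref{eq:nu} and Step~2,
\[
 \frac AB\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2e^{-\pi|\lambda|^2}
 \le B\|f\|^2
\]
for every polynomial $f$. The Taylor polynomials of any $f\in\cF^2$ converge
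to $f$ in norm and pointwise, so the upper bound extends to $\cF^2$ by
Fatou's lemma. The map $f\mapsto(f(\lambda)e^{-\pi|\lambda|^2/2})_\lambda$ is
then continuous from $\cF^2$ to $\ell^2(\Lambda)$, and the lower bound extends
as well.
\end{proof}

\begin{rem}\label{rem:d}
Theorem~\ref{tm:main} holds in $\bC^d$, with balls in place of disks and with
$\cP_n$ the polynomials of total degree at most $n$. Indeed, $|z|^{2m}|p|^2$
is the sum of the squares $|z_{i_1}\cdots z_{i_m}p|^2$, and a computation on
monomials gives $\pi\sum_{i=1}^d\|z_ip\|^2\le(N+d)\|p\|^2$ for $p\in\cP_N$.
Hence Lemma~\ref{lem:tail} holds with $N+i$ replaced by $N+d-1+i$. This
multiplies our bound for $\varepsilon_n$ by
$\exp(m(d-1)/(\pi\rho_n^2))$, which tends to $1$. The diagonal $k_n(z,z)$ is
the same function of $|z|$ as before, so the rest of the proof is unchanged.
\end{rem}

\section{Uniform interpolation}\label{sec:int}

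We use the formulation by Riesz sequences from \cite[Section~6]{GO22}. Let
$\kappa_\lambda=k(\cdot,\lambda)/k(\lambda,\lambda)^{1/2}$ and
$\kappa_{n,\lambda}=k_n(\cdot,\lambda)/k_n(\lambda,\lambda)^{1/2}$. A set
$\Lambda$ is \emph{interpolating} for $\cF^2$, with bounds $A,B>0$, if
\begin{equation}\label{eq:riesz}
 A\|a\|_2^2\le\Big\|\sum_{\lambda\in\Lambda}a_\lambda\kappa_\lambda\Big\|^2
 \le B\|a\|_2^2
\end{equation}
for all finitely supported $a$. Finite sets $\Lambda_n$ form a
\emph{uniform interpolating family} if the vectors $\kappa_{n,\lambda}$,
$\lambda\in\Lambda_n$, satisfy such inequalities for all large $n$, with
bounds independent of $n$.

\begin{proof}[Proof of Theorem~\ref{tm:dual}]
(i) By duality, the upper bound in \eqref{eq:riesz} is equivalent to the upper
bound in \eqref{eq:samp}. In particular $\Lambda_n$ is finite. Let $n>\tau^2$
and $m=\lceil\tau\sqrt n\rceil$, so that $m\le n$.

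We first prove a counterpart of Lemma~\ref{lem:tail}. If $g\in\cF^2$ is
orthogonal to $\cP_n$, then $g=z^mh$, where $h$ vanishes at the origin to
order at least $n+1-m$. By \eqref{eq:shift},
$\pi^m\|g\|^2\ge n(n-1)\cdots(n-m+1)\|h\|^2$. Hence
\begin{equation}\label{eq:inner}
\begin{split}
 \sum_{\lambda\in\Lambda_n}|g(\lambda)|^2e^{-\pi|\lambda|^2}
 \le B\rho_n^{2m}\|h\|^2
 &\le B\|g\|^2\prod_{i=0}^{m-1}\frac{n-\tau\sqrt n}{n-i}\\
 &\le Be^{-\tau^2/2}\|g\|^2 .
\end{split}
\end{equation}
In the last step, the $i$th factor is at most $\exp(-(\tau\sqrt n-i)/n)$, and
\[
 \sum_{i=0}^{m-1}(\tau\sqrt n-i)\ge\int_0^{\tau\sqrt n}(\tau\sqrt n-x)\,dx
 =\frac{\tau^2n}2 .
\]

Now let $F=\sum_{\lambda\in\Lambda_n}a_\lambda\kappa_\lambda$, let $Q_n$ be the
orthogonal projection onto $\cP_n$, and put $g=F-Q_nF$. Then
\[
 \|g\|^2=\langle g,F\rangle
 =\sum_{\lambda\in\Lambda_n}\overline{a_\lambda}\,g(\lambda)
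 e^{-\pi|\lambda|^2/2},
\]
so Cauchy--Schwarz and \eqref{eq:inner} give
$\|g\|^2\le Be^{-\tau^2/2}\|a\|_2^2$. Since $\|Q_nF\|^2=\|F\|^2-\|g\|^2$,
\[
 (A-Be^{-\tau^2/2})\|a\|_2^2\le\|Q_nF\|^2\le B\|a\|_2^2 .
\]
Finally, $Q_n\kappa_\lambda=\theta_\lambda\kappa_{n,\lambda}$, where
$\theta_\lambda^2=k_n(\lambda,\lambda)/k(\lambda,\lambda)$ lies in $[c(0),1]$
by Lemma~\ref{lem:kernel}. Thus the vectors $\kappa_{n,\lambda}$,
$\lambda\in\Lambda_n$, have the Riesz bounds $A-Be^{-\tau^2/2}>0$ and $B/c(0)$.

(ii) Here we argue essentially as in \cite{GO22}. Take finitely many distinct
points of the weak limit $\Lambda$. By (W1) they are limits of points of
$\Lambda_n$, and these are distinct for large $n$. Since $k_n\to k$ locally
uniformly, the Gram matrices of the corresponding normalized kernels converge
entrywise. So each of the two Riesz bounds passes to the limit, which gives
\eqref{eq:riesz}.
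\end{proof}

\end{document}
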